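\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DQC}{\mathsf{DQC1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\defi}[1]{\textbf{#1}}

\begin{document}

\title[Betti number estimation for clique-dense graphs]{The complexity of Betti number estimation\\ for clique-dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


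\begin{abstract}
Let $G$ be a graph on $n$ vertices in which at least a $1/\poly(n)$ fraction of the $k$-element vertex sets are cliques. For such graphs the quantum algorithm of Lloyd, Garnerone and Zanardi estimates, in polynomial time, the proportion of small eigenvalues of the Hodge Laplacian on $k$-cliques. It has been an open problem whether this task is $\DQC$-hard. We show that it is complete for one-clean-qubit computation on $O(\log^2 n)$ qubits. It can be solved classically in time $n^{O(\log n)}$, so the speedup is never exponential, and this bound is optimal unless one-clean-qubit circuits on $q$ qubits can be simulated in time $2^{o(q)}$. The upper bound follows from a Tur\'an-type inequality for the Laplacian spectrum of a clique complex, and the lower bound from an encoding of circuits in unweighted clique-dense graphs. For exact Betti numbers we prove the same upper bound, and an equivalence with a perfect-completeness version of the circuit problem.
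\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n\geq 2$ vertices. The Betti numbers of its clique complex are the basic invariants of topological data analysis. Lloyd, Garnerone and Zanardi \cite{LGZ} gave a quantum algorithm which estimates them, normalized by the number of cliques, by sampling eigenvalues of the Hodge Laplacian. The algorithm runs in polynomial time when $G$ is clique-dense, and it has been a prominent candidate for an exponential quantum speedup. Gyurik, Cade and Dunjko \cite{GCD} proposed to justify such a speedup through hardness for the one-clean-qubit class $\DQC$. They proved this hardness with a general log-local Hamiltonian in place of the Laplacian, and Cade and Crichigno \cite{CC} proved it for general cochain complexes. The case of clique complexes was left open \cite{GCD,CC,Berry}, and it is still described as a central unresolved question in \cite{LKBH}. In the other direction, Schmidhuber and Lloyd \cite[\S 7]{SL} speculated that the problem is neither $\DQC$-hard nor classically intractable. Our aim is to settle the question for clique-dense graphs.

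We begin by fixing notation. Let $C_k(G)$ be the Euclidean space with an orthonormal basis indexed by the cliques with $k$ vertices, and let $f_k(G)$ be its dimension. With $\partial_k:C_k(G)\to C_{k-1}(G)$ the simplicial boundary map, the \defi{Hodge Laplacian} is
\[
L_k=\partial_k^{*}\partial_k+\partial_{k+1}\partial_{k+1}^{*}\qquad(k\geq 1).
\]
Its eigenvalues lie in $[0,n]$. We write $\cN_k(G,\lambda)$ for the number of eigenvalues that are at most $\lambda$, so that $\cN_k(G,0)$ is the reduced Betti number $\beta_{k-1}(G)$ of the clique complex over $\RR$.

An instance of \defi{quasi-Betti number estimation} consists of $G$, $k$, and rational numbers $\varepsilon>0$ and $0\leq a<b\leq n/2$. The task is to find a number $\chi$ with
\begin{equation}\label{eq:problem}
\frac{\cN_k(G,a)}{f_k(G)}-\varepsilon\ \leq\ \chi\ \leq\ \frac{\cN_k(G,b)}{f_k(G)}+\varepsilon .
\end{equation}
The case $a=0$ is the approximate Betti number estimation problem of \cite{GCD}. The condition $b\leq n/2$ says that we count low eigenvalues, and any constant less than one can replace $1/2$. We call the instance \defi{$c$-dense} if
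\[
f_k(G)\geq n^{-c}\binom nk,\qquad \varepsilon\geq n^{-c},\qquad b-a\geq n^{-c}.
\]
The first inequality is the clique-density condition of \cite[\S 2.2]{GCD}. For fixed $c$, the algorithm of \cite{LGZ} solves $c$-dense instances in polynomial time.

The answer involves the following model of computation, which we denote by $\DQC[\log^2]$. A classical probabilistic polynomial-time machine, on an input of length $N$, may run Clifford$+T$ circuits on $O(\log^2N)$ qubits and measure one output qubit. In each run $O(\log N)$ qubits start in the state $|0\rangle$, and the others are maximally mixed. Without the bound on the total number of qubits this is the one-clean-qubit model of Knill and Laflamme \cite{KL}, since logarithmically many clean qubits are no stronger than one \cite{SJ}. Our main result is as follows.

\begin{theorem}\label{thm:main}
Fix $c>0$, and consider quasi-Betti number estimation for $c$-dense instances.
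\begin{itemize}
\item[(a)] It has a deterministic classical algorithm running in time $n^{O(\log n)}$.
\item[(b)] It can be solved with bounded error in $\DQC[\log^2]$.
\item[(c)] If $c$ exceeds an absolute constant, then it is hard for $\DQC[\log^2]$. That is, with an oracle for this problem, every $\DQC[\log^2]$ computation can be simulated to inverse polynomial error in classical probabilistic polynomial time.
\end{itemize}
\end{theorem}

This has consequences in both directions.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] For no $c$ is the $c$-dense problem $\DQC$-hard under randomized polynomial-time Turing reductions, unless every problem in $\DQC$ has a classical randomized algorithm running in time $N^{O(\log N)}$.
\item[(ii)] Let $c$ be large, and suppose that the $c$-dense problem has a classical randomized algorithm running in time $n^{o(\log n)}$. Then the acceptance probability of a one-clean-qubit circuit with $q$ qubits and $\poly(q)$ gates can be estimated classically to within $1/\poly(q)$ in time $2^{o(q)}$. A polynomial-time algorithm would give time $2^{O(\sqrt q)}$.
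\end{itemize}
\end{corollary}

So if one-clean-qubit circuits need time $2^{\Omega(q)}$ to simulate, the classical complexity of the problem is $n^{\Theta(\log n)}$, and the quantum speedup is superpolynomial but not exponential.

Part (a) of Theorem~\ref{thm:main} comes from the next inequality, which holds for every graph.

\begin{theorem}\label{thm:turan}
For every graph $G$ on $n$ vertices, every $k\geq1$ and every $0\leq\lambda\leq n$,
\[
\cN_k(G,\lambda)\ \leq\ \binom nk\exp\left(-\frac{k-1}{4}\Big(1-\frac{\lambda}{n}\Big)\right).
\]
\end{theorem}

It follows that $\chi=0$ is a correct answer for a dense instance as soon as $k$ exceeds a large multiple of $\log n$. The exponent in Theorem~\ref{thm:turan} is optimal up to a constant factor, as the following example shows.

\begin{example}\label{ex:turan}
Let $G$ be the complete multipartite graph with $s\geq k$ parts of size $m$, so that $n=sm$. Choose $k$ parts, and on each of them a function with sum zero. By Section~\ref{subsec:laplacian}, the tensor product of these functions is an eigenvector of $L_k$ with eigenvalue $\lambda=n-km$. Hence $\cN_k(G,\lambda)\geq\binom sk(m-1)^k$. As $m\to\infty$, the ratio of this number to $\binom nk$ tends to
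\[
\prod_{j=0}^{k-1}\Big(1-\frac js\Big)\ \geq\ e^{-k^2/s}=e^{-k(1-\lambda/n)}.
\]
\end{example}

For $\lambda=0$ a sharper result is known. Beers and Botnan \cite{BB} proved that the Tur\'an graph with $k$ parts maximizes $\beta_{k-1}$. Their theorem already implies the case $a=0$ of Theorem~\ref{thm:main}(a), although we have not seen this consequence drawn. To treat positive eigenvalues we combine the Ger\v{s}gorin estimate which Lew \cite{Lew} used for the smallest eigenvalue with an entropy bound on the number of cliques that have few extensions.

Most of our work goes into part (c). Theorem~\ref{thm:turan} shows that a hard instance must have $k=O(\log n)$. To hold $\log^2n$ qubits, each vertex of a clique must then store about $\log n$ of them. Density leaves little room for anything else: in our construction the vertices that implement the gates may outnumber those that store the data by at most a constant factor. We meet this requirement by sharing the expensive gadgets among all the gates of the circuit. The construction also preserves kernels exactly, which gives the following statement about the Betti numbers themselves.

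\begin{theorem}\label{thm:exact}
Fix $c$, and consider graphs with $f_k(G)\geq n^{-c}\binom nk$. The ratio $\beta_{k-1}(G)/f_k(G)$ can be estimated to within $n^{-c}$ in deterministic time $n^{O(\log n)}$. Suppose in addition that $c$ is large and that $L_k$ is promised to have no eigenvalue in $(0,n^{-c}]$. Then this problem is equivalent, under randomized polynomial-time Turing reductions, to the circuit nullity problem on $\log^2N$ qubits defined in Section~\ref{subsec:circuits}.
\end{theorem}

The circuit nullity problem includes estimating the fraction of the input space that a gapped circuit with rational gates accepts with certainty. This is the task behind the perfect-completeness class $\mathsf{SDQC}_1$ of \cite{LKBH}. We do not know whether it is as hard as all of $\DQC[\log^2]$, so for exact Betti numbers our evidence of hardness is weaker than in Theorem~\ref{thm:main}(c).

These results belong to a growing body of work on the complexity of clique homology. Deciding whether $\beta_{k-1}(G)=0$ is $\mathsf{QMA}_1$-hard, even for clique-dense graphs \cite{CK}, and a gapped version for weighted graphs is treated in \cite{KK}. These theorems do not address additive estimates of $\beta_{k-1}/f_k$. The results closest to ours are those of Lowe, Kim, Bondesan and Hayakawa \cite{LKBH} for weighted graphs, and of Hayakawa \cite{Hay} for unweighted ones. They prove $\DQC$-hardness for quantities normalized by the dimension of a low-energy subspace, instead of by $f_k$. Xin \cite{Xin} obtains exact kernels for a related persistence problem. The average-case hard instances of \cite{SSW} lie outside the range where the quantum algorithm is efficient. On the classical side, the algorithm of \cite{AGSS} takes time $n^{O(\gamma^{-1/2}\log(1/\varepsilon))}$, where $\gamma$ is the normalized spectral gap, and this is exponential when $\gamma$ is inverse polynomial. We stress that our upper bounds concern unweighted clique-dense graphs. They say nothing about weighted Laplacians, or about special families of graphs whose cliques are rare but can still be sampled efficiently.

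\bigskip

\noindent{\bf Organization.}
Section~\ref{sec:prelim} collects facts on Laplacians, singular values, zero-sum functions and circuits. Section~\ref{sec:upper} proves Theorem~\ref{thm:turan} and gives the classical algorithm. Section~\ref{sec:realize} encodes circuits in clique-dense graphs. We complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:main}, and we treat exact Betti numbers in Section~\ref{sec:exact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laplacians of clique complexes}\label{subsec:laplacian}
Fix an order on the vertices of $G$. For a clique $\sigma$, let $\deg\sigma$ be the number of vertices adjacent to every vertex of $\sigma$. The diagonal entry of $L_k$ at $\sigma$ is $k+\deg\sigma$.

An off-diagonal entry $L_k(\sigma,\tau)$ vanishes unless $|\sigma\cap\tau|=k-1$. In that case, let $\sigma\setminus\tau$ be the $i$-th vertex of $\sigma$, and let $\tau\setminus\sigma$ be the $i'$-th vertex of $\tau$. The term $\partial_k^*\partial_k$ contributes $(-1)^{i+i'}$, and the term $\partial_{k+1}\partial_{k+1}^*$ cancels this exactly when $\sigma\cup\tau$ is a clique. So the entry is $(-1)^{i+i'}$ if the two exchanged vertices are not adjacent, and it is zero otherwise.

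\subsection{Counting small singular values}
For a linear map $\Phi:X\to Y$ of Euclidean spaces and $\lambda\geq0$, let $\cN(\Phi,\lambda)$ be the number of eigenvalues of $\Phi^*\Phi$ that are at most $\lambda$. It is the largest dimension of a subspace on which $\|\Phi x\|^2\leq\lambda\|x\|^2$. For $K\geq1$, we say that $\Phi$ and $\Psi$ are \defi{$K$-comparable} if
\[
\cN(\Phi,\lambda)\leq\cN(\Psi,K\lambda)\quad\text{and}\quad\cN(\Psi,\lambda)\leq\cN(\Phi,K\lambda)\qquad\text{for }0\leq\lambda\leq1/K.
\]
This relation is transitive if the constants are multiplied.

\begin{lemma}\label{lem:compare}
Let $\Phi:X\to Y$ be a linear map and let $K\geq1$.
\begin{itemize}
\item[(i)] We have $\cN(\Phi,\lambda)=\cN(\Phi^*,\lambda)+\dim X-\dim Y$.
\item[(ii)] Let $\iota$ be an isomorphism from $X$ to the source of $\Psi$, with $\|\iota\|,\|\iota^{-1}\|\leq K$. If $K^{-1}\|\Phi x\|\leq\|\Psi\iota x\|\leq K\|\Phi x\|$ for all $x$, then $\Phi$ and $\Psi$ are $K^4$-comparable.
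\item[(iii)] Let $\Phi=(\Phi_1,\Phi_2)$ map to an orthogonal sum, and put $Z=\ker\Phi_1$. If $\|\Phi_2\|\leq K$ and $\dist(x,Z)\leq K\|\Phi_1x\|$ for all $x$, then $\Phi$ and $\Phi_2|_Z$ are $16K^4$-comparable.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $\Phi^*\Phi$ and $\Phi\Phi^*$ have the same non-zero eigenvalues. For (ii), transport subspaces along $\iota$ and $\iota^{-1}$.

In (iii) it is clear that $\cN(\Phi_2|_Z,\lambda)\leq\cN(\Phi,\lambda)$. Conversely, let $\lambda\leq1/(16K^4)$, and take a subspace on which $\|\Phi x\|^2\leq\lambda\|x\|^2$. For $x$ in this subspace, let $z$ be its orthogonal projection to $Z$. Then $\|x-z\|\leq K\sqrt\lambda\,\|x\|\leq\|x\|/2$. So the projection is injective on the subspace, and
\[
\|\Phi_2z\|\leq(1+K^2)\sqrt\lambda\,\|x\|\leq4K^2\sqrt\lambda\,\|z\|.\qedhere
\]
\end{proof}

\subsection{Zero-sum functions}\label{subsec:zerosum}
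For a finite non-empty set $W$, let $Z(W)\subset\RR^W$ be the space of functions with sum zero. If $\varnothing\neq S\subseteq W$, we regard $Z(S)$ as a subspace of $Z(W)$. The orthogonal projection $\Pi_S$ onto it restricts a function to $S$ and subtracts its mean.

Suppose that $W=\Omega\sqcup\{*\}$. The \defi{coordinates} of $F\in Z(W)$ are the numbers $x(\omega)=F(\omega)-F(*)$ for $\omega\in\Omega$. They identify $Z(W)$ with $\RR^\Omega$. We write $|x|$ for the standard norm on $\RR^\Omega$. We will use two kinds of subsets $S$, and attach to each a linear map $E_S$:
\[
E_Sx=x|_{\Omega'}\ \text{ if }S=\Omega'\sqcup\{*\},\qquad E_Sx=x(\omega)-x(\omega')\ \text{ if }S=\{\omega,\omega'\}\subseteq\Omega.
\]

\begin{lemma}\label{lem:coordinates}
If $F\in Z(W)$ has coordinates $x$, then $\|F\|^2=|x|^2-\frac1{|W|}\big(\sum_\omega x(\omega)\big)^2$. For $S$ of either kind, including $S=W$, we have
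\[
\|\Pi_SF\|\leq|E_Sx|\leq\sqrt{|W|}\,\|\Pi_SF\|.
\]
\end{lemma}

\begin{proof}
We have $|x|^2=\|F\|^2+|W|F(*)^2$ and $\sum_\omega x(\omega)=-|W|F(*)$, which gives the formula. Since $F$ has sum zero, $F(*)^2\leq(1-1/|W|)\|F\|^2$. This proves the inequalities for $S=W$. For other sets containing $*$, apply this case to $\Pi_SF\in Z(S)$, whose coordinates are $E_Sx$. For $S=\{\omega,\omega'\}$ we have $|E_Sx|=\sqrt2\,\|\Pi_SF\|$.
\end{proof}

\subsection{Contraction circuits}\label{subsec:circuits}
A \defi{contraction circuit} on $q\geq 1$ qubits, of size $T$ and denominator $D$, is a product $A=A_T\cdots A_1$ of operators on $(\RR^2)^{\otimes q}$. Each $A_t$ is required to act on at most three qubits, to have norm at most one, and to have entries in $D^{-1}\ZZ$. We put
\[
F_A(\theta)=2^{-q}\,\cN(A,\theta).
\]
This is the distribution function of the eigenvalues of $A^*A$. It does not change when idle qubits are added, and
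\begin{equation}\label{eq:trace}
2^{-q}\tr(A^*A)=1-\int_0^1F_A(\theta)\,d\theta .
\end{equation}

In the \defi{circuit nullity problem} we are given $N$ in unary, and a contraction circuit with $q\leq(\log_2N)^2$ and $T,D\leq N$. We are promised that $F_A(1/N)=F_A(0)$, and we must estimate $F_A(0)$ to within $1/N$.

\section{The spectral bound and the classical algorithm}\label{sec:upper}

In this section we prove Theorem~\ref{thm:turan} and deduce part (a) of Theorem~\ref{thm:main}. We first count cliques of small degree. For $u=0$ the next lemma gives the bound $(n/k)^k$ on the number of maximal cliques of size $k$, which is due to Nielsen \cite{Nie}.

\begin{lemma}\label{lem:entropy}
Let $\cF$ be a non-empty family of $k$-cliques of $G$, each of degree at most~$u$. Then the factors below are positive, and
\[
|\cF|\leq\frac1{k!}\prod_{j=0}^{k-1}\Big(n-\frac jk(n-u)\Big).
\]
\end{lemma}

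\begin{proof}
Choose $\sigma\in\cF$ uniformly, and list its vertices $v_1,\dots,v_k$ in a uniformly random order. Put $U_j=\deg\{v_1,\dots,v_j\}$, so that $U_0=n$. Given $v_1,\dots,v_j$, the vertex $v_{j+1}$ takes at most $U_j$ values. The chain rule for entropy and Jensen's inequality give
\[
\ln\big(k!\,|\cF|\big)\leq\sum_{j=0}^{k-1}\EE\ln U_j\leq\sum_{j=0}^{k-1}\ln\EE U_j .
\]
Now fix $\sigma$, and let $w$ be one of the $n-\deg\sigma$ vertices which are not adjacent to all of $\sigma$. Some $v\in\sigma$ is not adjacent to $w$, where we take $v=w$ if $w\in\sigma$. The vertex $w$ is counted by $U_j$ only if $v\notin\{v_1,\dots,v_j\}$, and this has probability $1-j/k$. Therefore, for $j<k$,
\[
1\leq\EE[U_j\mid\sigma]\leq n-\frac jk(n-\deg\sigma)\leq n-\frac jk(n-u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Consider a non-zero off-diagonal entry $L_k(\sigma,\tau)$. By Section~\ref{subsec:laplacian}, the vertex of $\tau\setminus\sigma$ has exactly one non-neighbor in $\sigma$, and so it determines $\tau$. Hence the row of $\sigma$ has at most $n-k-\deg\sigma$ such entries, each equal to $\pm1$.

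Let $\cF$ be the set of $k$-cliques with $2(k+\deg\sigma)-n\leq\lambda$. Delete from $L_k$ the rows and columns indexed by $\cF$. By Ger\v{s}gorin's theorem, all eigenvalues of the remaining matrix exceed $\lambda$. By interlacing, $\cN_k(G,\lambda)\leq|\cF|$.

We may assume $\cF\neq\varnothing$. Apply Lemma~\ref{lem:entropy} with $u=(n+\lambda)/2-k$. The $j$-th factor is
\[
n-j-\frac{j(n-\lambda)}{2k}\ \leq\ (n-j)\Big(1-\frac{j(n-\lambda)}{2kn}\Big)\ \leq\ (n-j)\exp\Big(-\frac{j(n-\lambda)}{2kn}\Big).
\]
Multiplying over $0\leq j<k$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $a\leq n/2$, Theorem~\ref{thm:turan} gives
\[
\cN_k(G,a)/f_k(G)\leq n^ce^{-(k-1)/8}.
\]
If $k\geq1+16c\ln n$, this is at most $\varepsilon$, and we output $\chi=0$. Otherwise we write down the integer matrix $L_k$, which has at most $n^k=n^{O(\log n)}$ rows. We compute $\cN_k(G,a)$ exactly from the characteristic polynomial of $L_k-a$, using Descartes' rule of signs, which is exact for real-rooted polynomials. We then output $\cN_k(G,a)/f_k(G)$.
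\end{proof}

\begin{remark}
A similar limitation holds for estimates with small relative error, on arbitrary graphs. The running times obtained for that task in \cite{SL,Berry} contain the factor $\xi=\big(\binom nk/\beta_{k-1}\big)^{1/2}$. Theorem~\ref{thm:turan} gives $k\leq1+8\ln\xi$. So Gaussian elimination computes $\beta_{k-1}$ in time $n^{O(1+\log\xi)}$, which is quasi-polynomial in $n\xi$.
\end{remark}

\section{Encoding circuits in clique-dense graphs}\label{sec:realize}

This section is devoted to the following theorem, from which all our hardness results follow.

\begin{theorem}\label{thm:realize}
There is an absolute constant $C$ with the following property. Let $A$ be a contraction circuit on $q$ qubits, of size $T$ and denominator $D$, and let $1\leq j\leq J$ be integers. In time $\poly(n)$ one can construct a graph $G$ on $n$ vertices, with
\[
J\leq n\leq\big(2^{\sqrt q}\,TDJ\big)^C,
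\]
together with integers $k$, $\kappa$, $\nu$, the number $f_k(G)$, and a rational number $\lambda\in[n^{-C},1]$, such that
\begin{itemize}
\item[(i)] $f_k(G)\geq\nu\geq n^{-C}\binom nk$;
\item[(ii)] $\kappa+\nu F_A\big(\frac{j-1}J\big)\leq\cN_k(G,\lambda/2)\leq\cN_k(G,\lambda)\leq\kappa+\nu F_A\big(\frac jJ\big)$;
\item[(iii)] $\beta_{k-1}(G)=\kappa+\nu F_A(0)$.
\end{itemize}
\end{theorem}

The construction has two integer parameters $d$ and $R$, which are fixed in Step~5. We put
\[
m=2^d,\qquad r=\lceil q/(d-1)\rceil,\qquad \ell=2(T+r)R,
\]
and we assume throughout that
\begin{equation}\label{eq:budget}
d-1\geq\sqrt q\qquad\text{and}\qquad C_0\,\ell DJdr\leq m,
\end{equation}
where $C_0\geq8$ is an absolute constant specified in Step~4. In particular $r<d$. We write $y\lesssim z$ if $y\leq m^{C'}z$ for an absolute constant $C'$, and \emph{comparable} will mean $m^{C'}$-comparable. These constants never depend on $r$, $d$ or $R$.

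\medskip

\noindent{\bf Step 1.} We replace $A$ by a linear recurrence whose small singular values are exponentially small.

Let $\Omega=\{0,1\}^d$ and $W=\Omega\sqcup\{*\}$. Let $X=Z(W)^{\otimes r}$, and call its factors the \defi{data registers}. We describe operators on $X$ in coordinates, that is, as operators on $(\RR^\Omega)^{\otimes r}$. The norm and adjoints always refer to the Euclidean structure of $Z(W)^{\otimes r}$. By Lemma~\ref{lem:coordinates}, if an operator acts on at most three registers and has norm at most one for the standard norm, then its norm on $X$ is at most $(m+1)^{3/2}$.

Let $g_1$ be the permutation of $\Omega$ that flips the first bit. It acts isometrically on $Z(W)$, so $\Pi=(1-g_1)/2$ is the orthogonal projection onto the space $O$ of vectors that are odd under $g_1$. The coordinates of such a vector sum to zero. By Lemma~\ref{lem:coordinates}, the last $d-1$ bits therefore identify $O$ isometrically with $(\RR^2)^{\otimes(d-1)}$. After adding idle qubits we may regard $A$ as acting on $O^{\otimes r}$, which has dimension
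\[
\nu=(m/2)^r.
\]

Extend the gate $A_t$ to $X$ by letting it act on the corresponding bits, and by applying $\Pi$ to each register that contains one of these bits. The extension $\widetilde A_t$ is an orthogonal projection followed by a contraction of its image. So it is a contraction, and its adjoint is the extension of $A_t^*$. Let $\widetilde A$ be the operator which applies $\Pi$ to each of the $r$ registers in turn, and then applies $\widetilde A_1,\dots,\widetilde A_T$. The operator $M=\widetilde A^*\widetilde A$ equals $A^*A$ on $O^{\otimes r}$ and vanishes on the orthogonal complement. The number of its eigenvalues that are at most $\theta\geq 0$ is therefore
\begin{equation}\label{eq:mu}
\mu(\theta)=m^r-\nu+\nu F_A(\theta).
\end{equation}
Moreover, $M$ is a product of $2(T+r)$ contractions. Each of them acts on at most six bits, lying in at most three registers, and has entries in $(8D)^{-1}\ZZ\cap[-1,1]$.

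List these factors in the order in which they act, multiply the first one by $J/j$, and repeat the list $R$ times. This gives operators $B_1,\dots,B_\ell$, whose product over one period is $(J/j)M$. As in Kitaev's clock construction \cite{KSV}, we measure how far a sequence is from following these operators. Define $\Psi:X^{\ell+1}\to X^{\ell+1}$ by
\[
\Psi(y_0,\dots,y_\ell)=(y_1-B_1y_0,\ \dots,\ y_\ell-B_\ell y_{\ell-1},\ y_\ell).
\]

\begin{lemma}\label{lem:chain}
We have $\cN(\Psi,0)=\mu(0)$, and
\[
\cN(\Psi,e^{-2R/J})\geq\mu\Big(\frac{j-1}J\Big),\qquad\cN(\Psi,m^{-2})\leq\mu\Big(\frac jJ\Big).
\]
\end{lemma}

\begin{proof}
Suppose that $y_t=B_ty_{t-1}$ for all $t$. Then $\|\Psi y\|=\|(JM/j)^Ry_0\|$. Since $M$ is self-adjoint, $\ker M^R=\ker M$, and the first claim follows. If $y_0$ lies in the sum of the eigenspaces of $M$ with eigenvalue at most $(j-1)/J$, then $\|\Psi y\|\leq(1-1/j)^R\|y_0\|\leq e^{-R/J}\|y\|$. This proves the second claim.

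For the third, write $X=X^-\oplus X^+$, where $X^-$ collects the eigenvalues of $M$ below $j/J$ and $X^+$ the others. Let $y$ be any sequence with $y_0\in X^+$. Let $\eta\leq\sqrt{\ell+1}\,\|\Psi y\|$ be the sum of the norms of the components of $\Psi y$. Let $z_0=y_0$, and let $z_i$ be the term of $y$ at the end of the $i$-th period. All factors in a period except the first are contractions, so
\[
z_{i+1}=(J/j)Mz_i+e_i\qquad\text{with}\qquad\|z_R\|+\sum_i\|e_i\|\leq\eta.
\]
The components in $X^\pm$ satisfy $\|z_{i+1}^-\|\leq\|z_i^-\|+\|e_i\|$ and $\|z_i^+\|\leq\|z_{i+1}^+\|+\|e_i\|$. We use the first inequality forward from $z_0^-=0$, and the second backward from $z_R$. This gives $\|z_i\|\leq2\eta$ for all $i$, and hence $\|y_t\|\leq3J\eta$ for all $t$. Therefore $\|y\|\leq3J(\ell+1)\|\Psi y\|$ on a subspace of codimension $\dim X^-\leq\mu(j/J)$. Since $3J(\ell+1)<m$ by \eqref{eq:budget}, the claim follows.
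\end{proof}

\noindent{\bf Step 2.} We describe a class of graphs whose top Laplacian is governed by a system of linear equations.

Let $W_1,\dots,W_p$ be disjoint finite sets, called \defi{registers}. Let $\cC$ be a further finite set, whose elements are called \defi{controls}. For each $\alpha\in\cC$ choose non-empty subsets $S_\alpha^i\subseteq W_i$. Let $G$ be the graph on $\cC\sqcup W_1\sqcup\dots\sqcup W_p$ in which any two vertices in different registers are adjacent, each $\alpha$ is adjacent to the vertices of $S^1_\alpha\cup\dots\cup S^p_\alpha$, and there are no other edges. Order the vertices part by part, and put $k=p+1$. Let
\[
V=\bigotimes_{i=1}^pZ(W_i),\qquad V_\alpha=\bigotimes_{i=1}^pZ(S^i_\alpha)\subseteq V,\qquad\kappa_0=\sum_{\alpha\in\cC}\dim V_\alpha-\dim V.
\]
Let $\Phi:V\to\bigoplus_\alpha V_\alpha$ be the map whose components are the orthogonal projections.

\begin{lemma}\label{lem:boxes}
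Let $K=16|\cC|^2$. For $0\leq\lambda\leq1/K$ we have
\[
\kappa_0+\cN(\Phi,\lambda/K)\leq\cN_k(G,\lambda)\leq\kappa_0+\cN(\Phi,K\lambda).
\]
\end{lemma}

\begin{proof}
The graph has no $(k+1)$-cliques, so $\cN_k(G,\lambda)=\cN(\partial_k,\lambda)$. A $k$-clique consists of a control $\alpha$ and a point of the box $\prod_iS^i_\alpha$. A chain is thus a family $\psi=(\psi_\alpha)$ with $\psi_\alpha\in\bigotimes_i\RR^{S_\alpha^i}$. Let $\Sigma_i$ denote summation over the $i$-th coordinate. Sorting the $(k-1)$-cliques by the part that they miss, we get
\[
\|\partial_k\psi\|^2=\sum_{\alpha}\sum_{i=1}^p\|\Sigma_i\psi_\alpha\|^2+\Big\|\sum_\alpha\psi_\alpha\Big\|^2,
\]
where each $\psi_\alpha$ is extended by zero in the last term.

The complex $\RR^S\to\RR$ given by summation is the orthogonal sum of $Z(S)$ and an exact complex on the constant functions. Expanding the tensor product splits the chain complex of a box into pieces indexed by the sets $I\subseteq\{1,\dots,p\}$ of exact factors. This is an orthogonal form of the decomposition into Boolean complexes used by Murai and Raicu \cite[\S 3]{MR}. On the piece indexed by $I$, the operator $\sum_i\Sigma_i^*\Sigma_i$ is the scalar $\sum_{i\in I}|S^i_\alpha|$. So it vanishes on $V_\alpha$, and it is at least one on the orthogonal complement.

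The map $\psi\mapsto\sum_\alpha\psi_\alpha$ has norm at most $\sqrt{|\cC|}$. By Lemma~\ref{lem:compare}(iii), $\partial_k$ is $K$-comparable to the restriction of this map to $\bigoplus_\alpha V_\alpha$. That restriction takes values in $V$ and equals $\Phi^*$. Now apply Lemma~\ref{lem:compare}(i).
\end{proof}

\begin{example}
Take one register $\{*,1,2\}$ and three controls, with subsets $\{*,1\}$, $\{*,2\}$ and $\{1,2\}$. In coordinates, $\ker\Phi$ is given by the equations $x(1)=0$, $x(2)=0$ and $x(1)=x(2)$. So $\ker\Phi=0$ and $\kappa_0=3-2=1$. Lemma~\ref{lem:boxes} gives $\beta_1(G)=1$, and indeed $G$ is a hexagon.
\end{example}

\noindent{\bf Step 3.} We choose the registers, and list the equations that the controls will impose.

Take $p=r+2$. The first $r$ registers are the data registers of Step~1. The last two consist of a base point $*$ together with a set of \defi{rows} and a set of \defi{columns}, respectively. Taking coordinates in these two registers identifies an element of $V$ with an array $x=(x_{u,h})$, which has an entry $x_{u,h}\in X$ in each row $u$ and column $h$. We give arrays the norm $(\sum\|x_{u,h}\|^2)^{1/2}$. There will be fewer than $m$ rows and columns, so this changes norms by a factor $\lesssim1$.

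Besides the flip $g_1$, let $g_2$ be the involution of $\Omega$ that reverses the order of all bits, and let $g_3$ be the one that reverses the last $d-1$ bits. The product $g_2g_3$ shifts the bits cyclically. Hence the flip of any one bit is a product of $O(d)$ of these three involutions. We write $g^{(i)}$ for the action of $g\in\{g_1,g_2,g_3\}$ on the $i$-th data register. For $\Omega'\subseteq\Omega$, we write $P_{i,\Omega'}$ for the operator that sets to zero the coordinates outside $\Omega'$ in the $i$-th data register.

There are $3r+2$ columns, labelled $1$, $2$ and $(i,g)$. The rows are introduced in Step~4. We use two types of equations.
\begin{itemize}
\item[(E1)] Let $P$ be the identity or some $P_{i,\Omega'}$. An equation of this type says that $P$ annihilates one entry, or the difference of two entries in a common row or column, or an expression $x_{u,h}-x_{u,h'}-x_{u',h}+x_{u',h'}$. It uses one control. Its subsets are $\{*,u\}$ or $\{u,u'\}$ in the row register, $\{*,h\}$ or $\{h,h'\}$ in the column register, and $\Omega'\sqcup\{*\}$ in the $i$-th data register.
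\item[(E2)] For each column $(i,g)$, we require $(1-g^{(i)})x_{u,(i,g)}=0$ for \emph{all} rows $u$. This uses one control for each two-element orbit $\{\omega,g\omega\}$. Its subsets are $\{*,(i,g)\}$ in the column register and $\{\omega,g\omega\}$ in the $i$-th data register.
\end{itemize}
In each register that is not mentioned, the subset is the whole register. The equations (E2) use at most $3rm/2$ controls, however many rows there are. This is what will keep $G$ dense.

Let $E$ be the map that sends an array to the list of the left sides of all the equations, each regarded as an element of $X$. We claim that $\Phi$ and $E$ are comparable. The projection onto $V_\alpha$ is the tensor product of the projections $\Pi_{S^i_\alpha}$, and it is the identity on all data registers but at most one. Apply Lemma~\ref{lem:coordinates} to that register and to the row and column registers. Inequalities between positive semidefinite forms are preserved by tensor products, and only three factors are changed. For (E2) we also use that $|(1-g)z|^2=2\sum|z(\omega)-z(g\omega)|^2$, where the sum is over the two-element orbits. It follows that $\|\Phi F\|\lesssim\|Ex\|\lesssim\|\Phi F\|$ when $F\in V$ corresponds to $x$. The claim now follows from Lemma~\ref{lem:compare}(ii).

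\medskip

\noindent{\bf Step 4.} We choose the rows and the equations (E1) so that $E$ is comparable to $\Psi$.

We say that a row \defi{stores} $y\in X$ if its entries in columns $1$ and $2$ both equal $y$. We start with $\ell+1$ input rows. Their entries in column~$1$ are free variables $y_0,\dots,y_\ell$. Every other entry of the array will be determined, by its defining equations, from entries introduced earlier. An equation (E1) can copy an entry along a row or a column. So any entry can be stored in a fresh row, and the input rows can be made to store the inputs. An entry that is not mentioned below is defined by the equation $x_{u,h}=0$.

Suppose that rows $u$ and $v$ store $y$ and $y'$. Each of the following \defi{instructions} stores its result in a new row. It uses $O(1)$ fresh rows, and all but $O(1)$ of their entries are set to zero.

\smallskip
\emph{Sum and difference.} In a fresh row $w$, copy $x_{u,1}$ to $x_{w,1}$ and $x_{v,2}$ to $x_{w,2}$. In another fresh row $w'$, impose
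\[
x_{w',2}=0,\qquad x_{w',1}-x_{w',2}-x_{w,1}+x_{w,2}=0.
\]
Then $x_{w',1}=y-y'$, and we store this entry. We obtain $y+y'$ as $y-((y-y)-y')$.

\smallskip
\emph{Projection.} For $P=P_{i,\Omega'}$, impose $P(x_{w,1}-x_{u,1})=0$ and $P_{i,\Omega\setminus\Omega'}\,x_{w,1}=0$ in a fresh row $w$. Then $x_{w,1}=Py$.

\smallskip
\emph{Involution.} Let $\Omega'$ contain exactly one point of each orbit of $g$, and let $P=P_{i,\Omega'}$. Let $Qy$ be the $g^{(i)}$-invariant vector with $PQy=Py$. In a fresh row $w$, copy $y$ to column~$1$, and impose $P(x_{w,(i,g)}-x_{w,1})=0$. Together with (E2), this says that $x_{w,(i,g)}=Qy$, because for all $z\in X$ we have
\begin{equation}\label{eq:device}
z-Qy=QP(z-y)+(1-P)(1-g^{(i)})z.
\end{equation}
Copy this entry to $x_{w,2}$ and store it. Doing the same with $g\Omega'$ in place of $\Omega'$ produces a vector $Q'y$, and $Qy+Q'y=y+g^{(i)}y$. One sum and one difference now give $g^{(i)}y$.

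\smallskip
Let $D'=8Dj$. Each $D'B_t$ is an integer matrix on at most six bits, with entries of absolute value at most $8DJ$. So it is a signed sum of $O(DJ)$ matrix units. A matrix unit is a product of at most six projections onto the value of a bit and at most six bit flips. Thus every component of $D'\Psi(y_0,\dots,y_\ell)$ is a signed sum of $O(DJ)$ terms. Each term is obtained from an input by a \defi{chain} of $O(d)$ projections and involutions, all acting within the same three registers. We compute each chain separately, and then add up the terms one at a time.

Let $E_1$ consist of all the defining equations, together with (E2). Let $E_2$ consist of $\ell+1$ further equations (E1), which set the stored components of $D'\Psi(y_0,\dots,y_\ell)$ to zero. This completes the definition of $E=(E_1,E_2)$, and hence of $G$. There are $O(\ell DJd)$ instructions, each with $O(r)$ equations. We choose $C_0$ so that the number of vertices in the row and column registers, plus the number of equations (E1), is at most $C_0\ell DJdr$. By \eqref{eq:budget}, this is at most $m$.

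\begin{lemma}\label{lem:program}
The maps $E$ and $\Psi$ are comparable.
\end{lemma}

\begin{proof}
Every $y\in X^{\ell+1}$ is the list of inputs of a unique array $\iota y\in\ker E_1$. Here (E2) holds in every row, because each entry in column $(i,g)$ is either zero or invariant by construction. We have $E_2\iota y=D'\Psi y$ and $\|E_2\|\leq1$.

A product of consecutive operators in a chain is a partial permutation matrix on three registers. So its norm on $X$ is at most $(m+1)^{3/2}$, whatever its length. Every value stored by an instruction in $\iota y$ therefore has norm $\lesssim\|y\|$, and so does every auxiliary entry. Hence $\|y\|\leq\|\iota y\|\lesssim\|y\|$.

By parts (ii) and (iii) of Lemma~\ref{lem:compare}, it remains to prove that $\dist(x,\ker E_1)\lesssim\|E_1x\|$. After subtracting an element of $\ker E_1$, we may assume that the inputs of $x$ vanish. Put $e=\|E_1x\|$. Each entry of $x$ differs by $\lesssim e$ from the value that its defining equations prescribe in terms of earlier entries. For the entries defined using (E2), this follows from \eqref{eq:device}. An instruction consists of $O(1)$ such steps, apart from the entries set to zero, and each step is given by operators of norm $\lesssim1$. So the result of an instruction differs by $\lesssim e$ from the exact operation applied to its operands. Its other entries are $\lesssim$ the sum of $e$ and the norms of the operands.

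Along a chain, each stored value is thus a sum of $O(d)$ errors, each multiplied by a product of consecutive operators of the chain. So it has norm $\lesssim e$. Each partial sum of terms is a signed sum of at most $m$ such values and at most $m$ further errors. It follows that every entry of $x$ has norm $\lesssim e$, and so $\|x\|\lesssim e$.
\end{proof}

\noindent{\bf Step 5.} We fix the parameters and finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
We have $|\cC|\leq m+3rm/2\lesssim1$. By Lemma~\ref{lem:boxes}, Step~3 and Lemma~\ref{lem:program}, there is an absolute positive integer $C_1$ such that, whenever \eqref{eq:budget} holds,
\begin{equation}\label{eq:sandwich}
\kappa_0+\cN(\Psi,m^{-C_1}\theta)\leq\cN_k(G,\theta)\leq\kappa_0+\cN(\Psi,m^{C_1}\theta)\qquad\text{for }0\leq\theta\leq m^{-C_1}.
\end{equation}
Put $R=(C_1+2)Jd$. Then $\ell DJdr\leq4(C_1+2)TDJ^2d^4$. Let $d$ be the least integer with
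\[
d-1\geq\sqrt q\qquad\text{and}\qquad4C_0(C_1+2)TDJ^2d^4\leq2^d.
\]
Then \eqref{eq:budget} holds, and $J\leq m\leq(2^{\sqrt q}TDJ)^{O(1)}$.

Let $\lambda=m^{-C_1-2}$ and $\kappa=\kappa_0+m^r-\nu$. We have $m^{C_1}\lambda=m^{-2}$, and
\[
m^{-C_1}\lambda/2\geq m^{-2C_1-4}\geq e^{-2R/J}.
\]
So \eqref{eq:sandwich}, Lemma~\ref{lem:chain} and \eqref{eq:mu} give (ii). With $\theta=0$ they give (iii).

For (i), we have $k=r+3$ and
\[
m\leq n\leq r(m+1)+\tfrac32rm+m\leq4rm.
\]
Hence $\binom nk\leq(en/k)^k\leq(11m)^{r+3}$. Since $r<d$, we obtain
\[
\binom nk\Big/\nu\ \leq\ 22^r(11m)^3\ \leq\ m^{20}\ \leq\ n^{20}.
\]
Some control is adjacent to every vertex of every data register, so $f_k(G)\geq(m+1)^r\geq\nu$. Finally, the graph, the integer $\kappa$ and the number $f_k(G)=\sum_\alpha\prod_i|S^i_\alpha|$ are all computable in time $\poly(n)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

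We now prove parts (b) and (c) of Theorem~\ref{thm:main}, and then Corollary~\ref{cor:main}. We begin with hardness.

\begin{lemma}\label{lem:hard}
There is an absolute constant $c_0$ with the following property. Let $U$ be a Clifford$+T$ circuit with $T_0$ gates on $q$ qubits, of which $q_0$ are clean, and let $0<\eta<1$. The acceptance probability of $U$ can be computed to within $\eta$ from answers to $c_0$-dense instances of \eqref{eq:problem}. The running time of the reduction is $(2^{\sqrt q+q_0}T_0/\eta)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $P_{\rm in}$ project the clean qubits onto $|0\rangle$, and let $P_{\rm out}$ project the output qubit onto $|1\rangle$. Put $A^0=P_{\rm out}UP_{\rm in}$. The acceptance probability is $2^{q_0}$ times the normalized trace of $(A^0)^*A^0$. The operator $A^0$ is a product of $T=T_0+q_0+1$ contractions, each acting on at most two qubits.

Replace each complex entry $x+iy$ by the matrix $\left(\begin{smallmatrix}x&-y\\y&x\end{smallmatrix}\right)$, acting on one additional qubit. This makes the factors real, and preserves their norms and the normalized trace. Next, for an integer $D>8$, multiply each factor by $1-8/D$ and move each entry by at most $1/D$ to an element of $D^{-1}\ZZ$. The matrices have size at most $8\times 8$. So each new factor is a contraction, at distance at most $16/D$ from the old one. We obtain a contraction circuit $A$ on $q+1$ qubits, for which the normalized trace has changed by at most $32T/D$.

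For each $j=1,\dots,J$, apply Theorem~\ref{thm:realize}, and query the instance with $a=\lambda/2$, $b=\lambda$ and $\varepsilon=\nu/(Jf_k(G))$. It is $(C+1)$-dense. If $\chi$ is the answer, then $\varphi_j=(\chi f_k(G)-\kappa)/\nu$ satisfies
\[
F_A\Big(\frac{j-1}J\Big)-\frac1J\ \leq\ \varphi_j\ \leq\ F_A\Big(\frac jJ\Big)+\frac1J.
\]
Since $F_A$ is monotone with values in $[0,1]$, the average of the $\varphi_j$ is within $2/J$ of $\int_0^1F_A$. By \eqref{eq:trace}, we have found the acceptance probability to within $2^{q_0}(2/J+32T/D)$. It suffices to take $J=\lceil2^{q_0+2}/\eta\rceil$ and $D=16TJ$.
\end{proof}

For the quantum upper bound we follow the usual approach of estimating traces of polynomials in a block-encoded matrix. The only additional point is to encode cliques in few qubits, and in such a way that an inverse polynomial fraction of all strings are codes.

\begin{lemma}\label{lem:block}
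Suppose that $k=O(\log n)$. In polynomial time one can construct a circuit $U$ on $q=O(\log^2n)$ qubits and $O(\log n)$ ancillas, and an integer $\Lambda\leq\poly(n)$, with the following properties.
\begin{itemize}
\item[(i)] We have $2^q\leq8^k\binom nk$.
\item[(ii)] The block of $U$ in which all ancillas are zero is $H/\Lambda$, where $H$ is the matrix $L_k$ padded with zero rows and columns.
\item[(iii)] The gates are NOT, CNOT, Toffoli, $Z$, controlled-$Z$, and pairs of Hadamard gates. In particular, their entries lie in $\frac12\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d\geq0$ be least with $k2^d\geq n$. Identify the vertices with elements of $\{1,\dots,k\}\times\{0,1\}^d$, ordered lexicographically. The \emph{type} of a $k$-set is the sorted list of the first coordinates of its vertices. There are at most $4^k$ types. Encode a $k$-set by its type, in $2k$ bits, followed by $k$ slots which hold the second coordinates in order. This uses $q=2k+kd$ bits, and $2^q\leq(8n/k)^k\leq8^k\binom nk$. Let $H$ act as $L_k$ on the codes of cliques, and as zero on the other strings.

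We write $H$ as a sum of $\poly(n)$ terms $\pm QP$, where $P$ is a diagonal projection, and $Q$ permutes the slots and then flips a fixed set of bits. For the diagonal of $H$ we take $Q=1$. We use $k$ copies of the projection onto cliques, and for each vertex the projection onto the cliques that it extends. We group the off-diagonal entries $L_k(\tau,\sigma)$ by the types of $\sigma$ and $\tau$, the two exchanged vertices, and their positions. There are at most $16^kn^2k^2$ groups. Within a group the sign is constant by Section~\ref{subsec:laplacian}, and a single $Q$ takes the code of $\sigma$ to that of $\tau$. We let $P$ project onto the cliques $\sigma$ that occur in the group.

Each $P$ tests a conjunction of $O(k^2)$ conditions. Each condition involves only the type and at most two slots, and hence $O(\log n)$ bits. So $1-2P$ has a circuit of polynomial size with $O(\log n)$ ancillas, which are returned to zero: count the violated conditions by table lookup, change the sign if the count is zero, and undo the count. Since $2QP=Q-Q(1-2P)$, the matrix $2H$ is a sum of an even number of such circuits. By adding pairs $+1$ and $-1$, we may assume that their number is $2^s$ with $s$ even.

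Let $U$ apply Hadamard gates to $s$ further ancillas, then apply the circuit that these ancillas select, and then apply the Hadamard gates again. Its block is $2H/2^s$, so we take $\Lambda=2^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
For (c), apply Lemma~\ref{lem:hard} to each circuit that the machine runs. Here $q=O(\log^2N)$ and $q_0=O(\log N)$, so the reduction takes polynomial time for every inverse polynomial $\eta$. We replace the output of the circuit by a coin with the estimated bias. There are polynomially many runs, and the errors add.

For (b), if $k\geq1+16c\ln n$ we output zero, as in Section~\ref{sec:upper}. Otherwise let $U$, $H$ and $\Lambda$ be as in Lemma~\ref{lem:block}. We use the following fact from \cite{GSLW}. Take a product of $t$ factors which are alternately $U$ and $U^{-1}$, and separate them by the reflection about the subspace where the ancillas are zero. The block of this product is $T_t(H/\Lambda)$, where $T_t$ is the Chebyshev polynomial. A Hadamard test, with clean ancillas and $q$ maximally mixed qubits, therefore estimates $2^{-q}\tr T_t(H/\Lambda)$. For $t\leq\poly(n)$, any inverse polynomial accuracy is reached within $\DQC[\log^2]$.

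Let $\phi$ be the function on $[-1,1]$ which equals one up to $a/\Lambda$, equals zero from $b/\Lambda$ on, and is linear in between. Its Lipschitz constant is polynomial in $n$. So the Fej\'er means of its Chebyshev series approximate it uniformly, to any inverse polynomial accuracy, in polynomial degree. Their coefficients are bounded by two and are efficiently computable. We can thus estimate
\[
2^{-q}\tr\phi(H/\Lambda)=1-\frac{f_k(G)}{2^q}+\frac{f_k(G)}{2^q}\cdot\frac{\tr\phi(L_k/\Lambda)}{f_k(G)}
\]
to any inverse polynomial accuracy. The ratio $f_k(G)/2^q$ is at least $n^{-c}8^{-k}\geq1/\poly(n)$, and it can be estimated by classical sampling. Hence we can estimate $\tr\phi(L_k/\Lambda)/f_k(G)$ to within $\varepsilon$. This solves \eqref{eq:problem}, because $\cN_k(G,a)\leq\tr\phi(L_k/\Lambda)\leq\cN_k(G,b)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Theorem~\ref{thm:main}(a), since a polynomial-time reduction produces instances with $n\leq\poly(N)$. For (ii), apply Lemma~\ref{lem:hard} with $q_0=1$ and $T_0,\eta^{-1}\leq\poly(q)$. It makes $2^{O(\sqrt q)}$ queries, each with $n\leq2^{O(\sqrt q)}$ vertices. We answer each query by the median of $\poly(q)$ runs of the assumed algorithm. A running time of $n^{o(\log n)}$ gives total time $2^{o(q)}$, and a polynomial running time gives $2^{O(\sqrt q)}$.
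\end{proof}

\section{Exact Betti numbers}\label{sec:exact}

The only approximation in our hardness proof was the rounding of gates in Lemma~\ref{lem:hard}. Theorem~\ref{thm:realize} and Lemma~\ref{lem:block} both preserve kernels, and in this section we use them to prove Theorem~\ref{thm:exact}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The algorithm of Section~\ref{sec:upper} estimates $\cN_k(G,a)/f_k(G)$ without using $b$. With $a=0$ it proves the first assertion.

Let $A$ be an instance of the circuit nullity problem. Apply Theorem~\ref{thm:realize} with $j=1$ and $J=N$, so that $N\leq n\leq\poly(N)$. Since $F_A(1/N)=F_A(0)$, parts (ii) and (iii) give $\cN_k(G,\lambda)=\beta_{k-1}(G)$. Thus $L_k$ has no eigenvalue in $(0,n^{-C}]$. By (i) and (iii), an estimate of $\beta_{k-1}(G)/f_k(G)$ to within $n^{-C-1}$ determines $F_A(0)$ to within $1/N$. This gives one reduction, for every $c\geq C+1$.

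Conversely, let $G$ satisfy the density and gap assumptions. As before, we may assume that $k=O(\log n)$. Take $U$ as in Lemma~\ref{lem:block}, let $q_0$ be the number of its ancillas, and let $P_0$ project them onto zero. Then $A=P_0UP_0$ is a contraction circuit of polynomial size and denominator two, on $O(\log^2n)$ qubits. The non-zero eigenvalues of $A^*A$ exceed $(n^c\Lambda)^{-2}$, and
\[
1-F_A(0)=\frac{f_k(G)}{2^{q+q_0}}\Big(1-\frac{\beta_{k-1}(G)}{f_k(G)}\Big).
\]
The first factor on the right is at least $1/\poly(n)$, and it can be estimated by sampling. So for a large enough $N=\poly(n)$, the circuit $A$ is a valid instance of the circuit nullity problem, and its answer determines $\beta_{k-1}(G)/f_k(G)$ to within $n^{-c}$.
\end{proof}

By Theorem~\ref{thm:exact}, whether gapped exact Betti numbers are as hard as quasi-Betti numbers for clique-dense graphs no longer depends on any topology. It is equivalent to the following question about circuits, with which we close.

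\begin{question}
Is the circuit nullity problem hard for $\DQC[\log^2]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGSS}
S.~Apers, S.~Gribling, S.~Sen and D.~Szab\'o,
\emph{A (simple) classical algorithm for estimating Betti numbers},
Quantum \textbf{7} (2023), 1202.

\bibitem{BB}
L.~Beers and M.~B.~Botnan,
\emph{Extremal Betti numbers and persistence in flag complexes},
arXiv:2502.21294.

\bibitem{Berry}
D.~W.~Berry, Y.~Su, C.~Gyurik, R.~King, J.~Basso, A.~Del Toro Barba, A.~Rajput, N.~Wiebe, V.~Dunjko and R.~Babbush,
\emph{Analyzing prospects for quantum advantage in topological data analysis},
PRX Quantum \textbf{5} (2024), 010319.

\bibitem{CC}
C.~Cade and P.~M.~Crichigno,
\emph{Complexity of supersymmetric systems and the cohomology problem},
Quantum \textbf{8} (2024), 1325.

\bibitem{CK}
M.~Crichigno and T.~Kohler,
\emph{Clique homology is $\mathsf{QMA}_1$-hard},
Nature Communications \textbf{15} (2024), 9846.

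\bibitem{GSLW}
A.~Gily\'en, Y.~Su, G.~H.~Low and N.~Wiebe,
\emph{Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics},
Proceedings of STOC 2019, 193--204.

\bibitem{GCD}
C.~Gyurik, C.~Cade and V.~Dunjko,
\emph{Towards quantum advantage via topological data analysis},
Quantum \textbf{6} (2022), 855.

\bibitem{Hay}
R.~Hayakawa,
\emph{The complexity of unweighted clique homology and persistence},
arXiv:2608.02726.

\bibitem{KK}
R.~King and T.~Kohler,
\emph{Gapped clique homology on weighted graphs is $\mathsf{QMA}_1$-hard and contained in $\mathsf{QMA}$},
arXiv:2311.17234.

\bibitem{KSV}
A.~Yu.~Kitaev, A.~H.~Shen and M.~N.~Vyalyi,
\emph{Classical and quantum computation},
Graduate Studies in Mathematics 47, American Mathematical Society, 2002.

\bibitem{KL}
E.~Knill and R.~Laflamme,
\emph{Power of one bit of quantum information},
Phys. Rev. Lett. \textbf{81} (1998), 5672--5675.

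\bibitem{Lew}
A.~Lew,
\emph{Spectral gaps, missing faces and minimal degrees},
arXiv:1807.01551.

\bibitem{LGZ}
S.~Lloyd, S.~Garnerone and P.~Zanardi,
\emph{Quantum algorithms for topological and geometric analysis of data},
Nature Communications \textbf{7} (2016), 10138.

\bibitem{LKBH}
D.~Lowe, M.~S.~Kim, R.~Bondesan and R.~Hayakawa,
\emph{Complexity of normalized persistence problems for topological data analysis and local Hamiltonians},
arXiv:2607.03278.

\bibitem{MR}
S.~Murai and C.~Raicu,
\emph{An equivariant Hochster's formula for $\mathfrak S_n$-invariant monomial ideals},
J. London Math. Soc. (2) \textbf{105} (2022).

\bibitem{Nie}
J.~M.~Nielsen,
\emph{On the number of maximal independent sets in a graph},
BRICS Report Series RS-02-15, 2002.

\bibitem{SL}
A.~Schmidhuber and S.~Lloyd,
\emph{Complexity-theoretic limitations on quantum algorithms for topological data analysis},
PRX Quantum \textbf{4} (2023), 040349; arXiv:2209.14286.

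\bibitem{SJ}
P.~W.~Shor and S.~P.~Jordan,
\emph{Estimating Jones polynomials is a complete problem for one clean qubit},
Quantum Inf. Comput. \textbf{8} (2008), 681--714.

\bibitem{SSW}
S.~Strelchuk, S.~Subramanian and A.~Weso{\l}owski,
\emph{Average-case hardness of Betti number estimation},
arXiv:2609.12777.

\bibitem{Xin}
C.~Xin,
\emph{Exact kernel transfer to clique complexes and the hardness of normalized persistence},
arXiv:2610.00075.

\end{thebibliography}

\end{document}
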